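\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathfrak{k}}

\begin{document}

\title[Meridional rank and submodular functions]{Meridional rank of connected sums and braid satellites via submodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Dutra, Jang and Weidmann showed that meridional rank and bridge number agree for all knots built from meridionally tame knots by connected sums and braid satellites, in particular for knots whose exterior is a graph manifold. We give a short proof of their theorem.
\end{abstract}

\maketitle

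Let $\K\subset S^3$ be a knot with group $G(\K)$, peripheral subgroup $P(\K)$ and meridian $m\in P(\K)$. The conjugates of $m$ are also called meridians. The \textit{meridional rank} $w(\K)$ is the least number of meridians that generate $G(\K)$. A bridge presentation shows that $w(\K)$ is at most the bridge number $b(\K)$, and Cappell and Shaneson \cite[Problem 1.11]{Kirby} asked whether the two are always equal. Among the cases with a positive answer are the following:
\begin{enumerate}
\item Montesinos knots and generalizations of them, by Boileau and Zieschang \cite{BZie} and by Lustig and Moriah \cite{LM}.
\item Torus knots, by Rost and Zieschang \cite{RZ}.
\item Certain iterated torus knots, by Cornwell and Hemminger \cite{CH}.
\item Twisted links, by Baader, Blair and Kjuchukova \cite{BBK}.
\item Iterated untwisted Whitehead doubles of $2$-bridge knots, by a recent preprint of Gao, Gu, Li and Wang \cite{GGLW}.
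\end{enumerate}

This note concerns a class of knots introduced by Boileau, Dutra, Jang and Weidmann \cite{BDJW}. If $U\le G(\K)$ is generated by finitely many meridians, let $w(U)$ be the least number of meridians that generate it. Such a subgroup is \textit{tame} if, whenever $g\in G(\K)$ and $U\cap gP(\K)g^{-1}\neq 1$, this intersection equals $\langle gmg^{-1}\rangle$ and $U$ is generated by $gmg^{-1}$ together with $w(U)-1$ further meridians.

\begin{definition}[\cite{BDJW}]
A non-trivial knot $\K$ is \textit{meridionally tame} if all subgroups of $G(\K)$ generated by fewer than $b(\K)$ meridians are tame.
\end{definition}

Let $\mathcal K$ consist of the knots that arise from meridionally tame knots by finitely many connected sums and satellite operations with braid patterns. We give a new proof of the main theorem of \cite{BDJW}.

\begin{theorem}[Boileau, Dutra, Jang, Weidmann]\label{main}
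Every knot $\K\in\mathcal K$ satisfies $w(\K)=b(\K)$.
\end{theorem}

A non-trivial knot whose exterior is a graph manifold is built from non-trivial torus knots by connected sums and cablings \cite{Gordon}. Cable patterns are braid patterns, and torus knots are meridionally tame (see Section~\ref{torus}). So one obtains, as in \cite{BDJW}:

\begin{corollary}\label{graph}
If the exterior of $\K$ is a graph manifold, then $w(\K)=b(\K)$.
\end{corollary}

The proof in \cite{BDJW} splits $G(\K)$ along tori and imitates the folding proof of Grushko's theorem; see \cite{Dthesis,Dutra} for further work with this method. It describes the subgroups generated by peripheral elements in braid spaces and composing spaces, and lists the vertex and edge groups that may occur while folding. It then checks, for each kind of fold, each direction and each kind of vertex, that the list is respected and that a complexity drops.

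We keep the splitting, the use of folds and the weighting by numbers of strands from \cite{BDJW}, but need neither the description of subgroups nor the list. Instead we assign a rank to \emph{every} subgroup of each vertex group, subject to a form of the submodular inequality familiar from matroid theory. For a meridionally tame knot the inequality comes straight from the definition. For braid spaces and composing spaces the rank is read off from exponent sums. The folding argument (Proposition~\ref{fold}) then makes no reference to knots, and each of the two kinds of fold takes one application of the inequality. Beyond basic Bass--Serre theory, the proof of Theorem~\ref{main} uses only the elementary facts recalled in Section~\ref{description}.

\section{Description of the knot groups}\label{description}

All knots in $\mathcal K$ are non-trivial, so their peripheral subgroups are isomorphic to $\mathbb Z^2$. We recall the effect of the two operations on the knot group.

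\smallskip
\textbf{(1)} Let $\beta$ be an $n$-braid whose permutation $\tau$ is an $n$-cycle, so that its closure $\widehat\beta$ is a knot in the solid torus $V$. Identifying $V$ with a tubular neighborhood of a non-trivial knot $\K_1$ turns $\widehat\beta$ into the \textit{satellite $\beta(\K_1)$ with braid pattern $\beta$}. The exterior of $\widehat\beta$ in $V$, the \textit{braid space}, fibers over the circle with fiber an $n$-holed disk. Its group is
$$A=F\rtimes\langle t\rangle,\qquad F=F(x_1,\ldots,x_n),$$
where $tx_it^{-1}$ is conjugate in the free group $F$ to $x_{\tau(i)}$. The two boundary tori have groups
$$C=\langle x_1\cdots x_n,\ t\rangle\quad\text{and}\quad P=\langle x_1,\ ut^n\rangle\quad\text{for some }u\in F,$$
with meridians $x_1\cdots x_n$ and $x_1$. By van Kampen's theorem
\begin{equation}\label{satellite}
G(\beta(\K_1))=A*_{C=P(\K_1)}G(\K_1),\qquad P(\beta(\K_1))=P.
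\end{equation}

\textbf{(2)} The exterior of a connected sum $\K_1\sharp\K_2$ of non-trivial knots is the union of the two knot exteriors and a \textit{composing space}, the product of a pair of pants and a circle. The composing space has group
$$B=F(l_1,l_2)\times\langle m\rangle.$$
Its boundary tori have groups $C_1=\langle m,l_1\rangle$, $C_2=\langle m,l_2\rangle$ and $P=\langle m,l_1l_2\rangle$, each with meridian $m$, and
\begin{equation}\label{sum}
G(\K_1\sharp\K_2)=G(\K_1)*_{P(\K_1)=C_1}B*_{C_2=P(\K_2)}G(\K_2),\qquad P(\K_1\sharp\K_2)=P.
\end{equation}

All identifications in (\ref{satellite}) and (\ref{sum}) match meridians with meridians. Of Schubert's formulas for the bridge number \cite{Schubert} we need only the easy halves,
\begin{equation}\label{bridge}
b(\beta(\K_1))\le n\,b(\K_1),\qquad b(\K_1\sharp\K_2)\le b(\K_1)+b(\K_2)-1.
\end{equation}
For the first, take $n$ parallel copies of $\K_1$ and insert the braiding along a monotone arc. For the second, join the highest maximum of $\K_1$ to the lowest minimum of $\K_2$.

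\section{Vertex groups}

\begin{definition}
A \textit{rank function} on a group $G$ assigns an integer $\rho(H)\ge0$ to every subgroup $H\le G$, is invariant under conjugation and monotone under inclusion, and satisfies $\rho(1)=0$ and $\rho(\langle H,H'\rangle)\le\rho(H)+\rho(H')$. It is \textit{submodular along} a subgroup $Q\le G$ if
\begin{equation}\label{sub}
\rho(\langle H,H'\rangle)+\rho(D)\le\rho(H)+\rho(H')\tag{$\ast$}
\end{equation}
for all $H,H'\le G$ and all $D\le H\cap H'\cap Q$.

If $Q\cong\mathbb Z^2$ has a distinguished meridian $\mu$, we say that $\rho$ has \textit{type $(a,s)$ on $Q$} if it is submodular along $Q$ and every non-trivial subgroup $D\le Q$ satisfies
$$\rho(D)=\begin{cases}a&\text{if }D\le\langle\mu\rangle,\\ s&\text{otherwise.}\end{cases}$$
\end{definition}

We construct a rank function for each of the three kinds of vertex group.

\begin{lemma}\label{tame}
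If $\K$ is meridionally tame, then $G(\K)$ has a rank function of type $(1,b(\K))$ on $P(\K)$.
\end{lemma}

\begin{proof}
Write $b=b(\K)$ and $P=P(\K)$. Let $\rho(H)$ be the least number of meridians that generate a subgroup containing $H$. This is a rank function bounded by $b$, and it takes the value $1$ on the non-trivial subgroups of $\langle m\rangle$. If $\rho(H)<b$, then $H$ lies in a tame subgroup $U$ with $w(U)=\rho(H)$, and so $H\cap P\le\langle m\rangle$. Hence $\rho(D)=b$ for every $D\le P$ not contained in $\langle m\rangle$.

Now let $D\le H\cap H'\cap P$. To prove (\ref{sub}) we may assume that $D\ne1$ and $\rho(H)\ge\rho(H')$. If $\rho(H)=b$, add the inequalities $\rho(\langle H,H'\rangle)\le\rho(H)$ and $\rho(D)\le\rho(H')$. Otherwise choose tame subgroups $U\ge H$ and $U'\ge H'$ as above. Both meet $P$ non-trivially, so $\langle U,U'\rangle$ is generated by $m$ and $(\rho(H)-1)+(\rho(H')-1)$ further meridians. Since $D\le U\cap P=\langle m\rangle$, we have $\rho(D)=1$, and (\ref{sub}) follows.
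\end{proof}

The other two rank functions are obtained by counting.

\begin{lemma}\label{count}
Let $N_1,\ldots,N_k$ be a list of subgroups of $G$, repetitions allowed, which is permuted by conjugation with any element of $G$. Then
$$\rho(H):=|\{i\mid H\not\le N_i\}|$$
is a rank function that is submodular along every subgroup.
\end{lemma}

\begin{proof}
The sets $S(H)=\{i\mid H\not\le N_i\}$ grow with $H$ and satisfy $S(1)=\emptyset$ and $S(\langle H,H'\rangle)=S(H)\cup S(H')$. If $D\le H\cap H'$ then $S(D)\subseteq S(H)\cap S(H')$, so (\ref{sub}) follows by inclusion--exclusion. Conjugation invariance holds by hypothesis.
\end{proof}

\begin{lemma}\label{braid}
For every $s\ge1$, the group $A$ of the braid space of an $n$-braid has a rank function of type $(n,ns)$ on $C$ and of type $(1,ns)$ on $P$.
\end{lemma}

\begin{proof}
Let $N_i\le F$ consist of the words with exponent sum zero in $x_i$. Then $N_i$ is normal in $F$ and $tN_it^{-1}=N_{\tau(i)}$. Apply Lemma~\ref{count} to the list formed by $N_1,\ldots,N_n$ and $n(s-1)$ copies of $F$. Every subgroup not contained in $F$ has rank $ns$. The non-trivial subgroups of $C\cap F=\langle x_1\cdots x_n\rangle$ have rank $n$, and those of $P\cap F=\langle x_1\rangle$ have rank $1$.
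\end{proof}

\begin{lemma}\label{composing}
For all $s_1,s_2\ge1$, the group $B$ of the composing space has a rank function of type $(1,s_i)$ on $C_i$ for $i=1,2$ and of type $(1,s_1+s_2-1)$ on $P$.
\end{lemma}

\begin{proof}
Let $N_i\le B$ be the normal subgroup of elements with exponent sum zero in $l_i$. Apply Lemma~\ref{count} to the list formed by the trivial subgroup, $s_1-1$ copies of $N_1$ and $s_2-1$ copies of $N_2$. The ranks are as stated, because $C_1\le N_2$, $C_2\le N_1$ and $C_i\cap N_i=P\cap N_i=\langle m\rangle$.
\end{proof}

\section{Proof of the main theorem}

\begin{definition}
A \textit{ranked splitting} of a group $G$ is a decomposition of $G$ as a finite tree of groups with finitely generated abelian edge groups, together with a rank function on each vertex group. For each edge, the functions at its two endpoints are required to be submodular along the edge group and to agree on its subgroups.
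\end{definition}

Let $T$ be the Bass--Serre tree of a ranked splitting. Conjugation transports the rank functions to all vertex stabilizers $G_v$, and by conjugation invariance the result involves no choice. For adjacent vertices $v,v'$ the two functions are submodular along $G_v\cap G_{v'}$ and agree on its subgroups. A subgroup that fixes two vertices fixes the segment between them. We therefore obtain a single conjugation invariant function $\rho$ on the \textit{elliptic} subgroups of $G$, that is, on those that fix a vertex of $T$.

\begin{proposition}\label{fold}
Let $E,E_1,\ldots,E_r$ be elliptic subgroups for a ranked splitting of $G$. If $E\le\langle E_1,\ldots,E_r\rangle$, then $\rho(E)\le\rho(E_1)+\cdots+\rho(E_r)$.
\end{proposition}

The moves in Steps 1 and 2 below are Stallings folds \cite{Stallings}, of types IIA and IA in the terminology of Bestvina and Feighn \cite{BF}. Step 3 is the standard fact that a folded graph of groups embeds, see \cite{Bass,KWM}. We give all details.

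\begin{proof}
Put $U=\langle E_1,\ldots,E_r\rangle$ and $R=\sum_i\rho(E_i)$, and let $v$ be a vertex of $T$ fixed by $E$. A \textit{diagram} consists of
\begin{enumerate}
\item a finite tree $Y$ with a root $o$,
\item a map $y\mapsto\bar y$ from the vertices of $Y$ to those of $T$ which sends adjacent vertices to adjacent vertices and $o$ to $v$,
\item subgroups $H_y\le G_{\bar y}$, one for each vertex $y$, which together generate $U$.
\end{enumerate}
An edge $xy$ of $Y$ is given the group $H_{xy}:=H_x\cap H_y$. This group fixes the edge $\bar x\bar y$ of $T$, so it may play the role of $D$ in (\ref{sub}). The \textit{complexity} of the diagram is
$$c:=\sum_{y}\rho(H_y)-\sum_{xy}\rho(H_{xy}),$$
where the sums run over the vertices and the unoriented edges of $Y$. Pairing each vertex $y\neq o$ with the edge that leads from $y$ towards $o$, we see by monotonicity that $c\ge\rho(H_o)$. It thus suffices to find a diagram with $c\le R$ and $E\le H_o$.

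Diagrams with $c\le R$ exist: choose a vertex $v_i$ fixed by $E_i$, let $Y\subseteq T$ be the subtree spanned by $v,v_1,\ldots,v_r$, and let $H_y$ be generated by those $E_i$ with $v_i=y$. Among all diagrams with $c\le R$ take one with the fewest vertices. Keeping its rooted tree and its map to $T$, choose the groups $H_y$, still subject to $c\le R$, so that the family of edge groups is maximal under edgewise inclusion. This is possible because there are finitely many edges, and ascending chains of subgroups of an edge stabilizer terminate.

\smallskip
\textbf{Step 1:} \textit{If $x$ and $y$ are adjacent, then $H_x\cap G_{\bar y}=H_{xy}$.}

Put $L=H_x\cap G_{\bar y}$, which contains $H_{xy}$, and replace $H_y$ by $\langle H_y,L\rangle$. As $L\le H_x$, the vertex groups still generate $U$. The group of the edge $xy$ becomes $L$, and the other edge groups can only grow. By (\ref{sub}),
$$\rho(\langle H_y,L\rangle)-\rho(L)\le\rho(H_y)-\rho(H_{xy}),$$
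so $c$ does not increase. Maximality gives $L=H_{xy}$.

\smallskip
\textbf{Step 2:} \textit{If $y\neq z$ are neighbors of $x$, then no $h\in H_x$ satisfies $h\bar z=\bar y$.}

Suppose there is such an $h$. By Step 1,
$$hH_{xz}h^{-1}=h(H_x\cap G_{\bar z})h^{-1}=H_x\cap G_{\bar y}=H_{xy}.$$
Let $Z$ be the component of $Y\setminus\{x\}$ that contains $z$. By the symmetry between $y$ and $z$ we may assume $o\notin Z$. For every vertex $u\in Z$ replace $\bar u$ by $h\bar u$ and $H_u$ by $hH_uh^{-1}$. Since $h\in H_x$, the result is a diagram in which every vertex group and edge group is either unchanged or conjugated by $h$. So $c$ is unchanged.

The edges $xy$ and $xz$ now have the same image in $T$ and the same group $H_{xy}$. Identify them, and give the merged vertex the group $\langle H_y,hH_zh^{-1}\rangle$. This yields a diagram with one vertex fewer. One edge with group $H_{xy}$ has disappeared and no edge group has become smaller, so the change in $c$ is at most
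$$\rho(\langle H_y,hH_zh^{-1}\rangle)-\rho(H_y)-\rho(hH_zh^{-1})+\rho(H_{xy}).$$
By (\ref{sub}) this is at most $0$, which contradicts the minimality of $Y$.

\smallskip
\textbf{Step 3:} \textit{$U\cap G_v=H_o$.}

Let $\Gamma$ be the fundamental group of the tree of groups $(Y,H_y,H_{xy})$. It acts on a tree $\widetilde Y\supseteq Y$ with fundamental domain $Y$ and with stabilizers $H_y$ and $H_{xy}$ \cite[\S I.4.4]{Serre}. The inclusions $H_y\le U$ define an epimorphism $\phi:\Gamma\to U$, and $f(\gamma y):=\phi(\gamma)\bar y$ defines an equivariant map $f:\widetilde Y\to T$ that sends edges to edges.

The neighbors in $\widetilde Y$ of a vertex $x\in Y$ are the vertices $hy$, where $h\in H_x$ and $y$ is a neighbor of $x$ in $Y$. Suppose that two of them, $hy$ and $h'z$, have the same image. Then $y=z$ by Step 2 and $h^{-1}h'\in H_{xy}$ by Step 1, so $hy=h'z$. Thus $f$ is a locally injective map of trees, and hence injective. If $\phi(\gamma)$ fixes $v$, then $f(\gamma o)=f(o)$, so $\gamma o=o$ and $\gamma\in H_o$.

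\smallskip
As $E\le U\cap G_v$, we conclude that $\rho(E)\le\rho(H_o)\le c\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a non-trivial knot $\K$ \textit{$s$-ranked} if $G(\K)$ has a ranked splitting in which $P(\K)$ lies in a vertex group whose rank function has type $(1,s)$ on $P(\K)$. Every meridian then generates an elliptic subgroup of rank $1$. Applying Proposition~\ref{fold} to $E=P(\K)$ and to $w(\K)$ meridians that generate $G(\K)$, we get $s\le w(\K)$. Moreover the following hold:
\begin{enumerate}
\item A meridionally tame knot $\K$ is $b(\K)$-ranked. This is Lemma~\ref{tame}, for the splitting with a single vertex.
\item If $\K_1$ is $s$-ranked and $\beta$ has $n$ strands, then $\beta(\K_1)$ is $ns$-ranked. Indeed, multiply all rank functions in the splitting of $G(\K_1)$ by $n$, so that the type on $P(\K_1)$ becomes $(n,ns)$. Then attach the vertex group $A$ as in (\ref{satellite}), with the rank function of Lemma~\ref{braid}.
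\item If $\K_i$ is $s_i$-ranked for $i=1,2$, then $\K_1\sharp\K_2$ is $(s_1+s_2-1)$-ranked. Indeed, attach both splittings to the vertex group $B$ as in (\ref{sum}), with the rank function of Lemma~\ref{composing}.
\end{enumerate}
By induction and the inequalities (\ref{bridge}), every $\K\in\mathcal K$ is $s$-ranked for some $s\ge b(\K)$. Therefore $b(\K)\le s\le w(\K)\le b(\K)$.
\end{proof}

\begin{remark}
Taking $E$ cyclic gives slightly more. For $\K\in\mathcal K$, no element of $P(\K)\setminus\langle m\rangle$ lies in a subgroup generated by fewer than $b(\K)$ meridians.
\end{remark}

\section{Meridional tameness of torus knots}\label{torus}

This section plays no part in the proof of Theorem~\ref{main}. Corollary~\ref{graph} needs the following lemma of \cite{BDJW}, where it is traced back to \cite{RZ}. For completeness we include a variant of the orbifold argument given there. It uses the theorem of Rost and Zieschang \cite{RZ} that the $(p,q)$-torus knot with $p>q\ge2$ has $w=b=q$.

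\begin{lemma}
For coprime $p>q\ge2$ the $(p,q)$-torus knot is meridionally tame.
\end{lemma}

\begin{proof}
Let $G$ be the knot group and $Z$ its center. Then $Z$ injects into $H_1(G)$, and the peripheral subgroup is $P=\langle m\rangle\times Z$. The quotient $G/Z$ is the group of the orbifold $\mathcal O$, a once-punctured sphere with cone points of orders $p$ and $q$, and $m$ maps to a loop around the puncture.

Let $U\neq1$ be generated by $w(U)<q$ meridians, let $\bar U$ be its image in $G/Z$, and let $\widetilde{\mathcal O}\to\mathcal O$ be the corresponding cover. A \textit{cusp} is a component of finite degree in the preimage of a small punctured disk about the puncture. The generators of $U$ determine $j\le w(U)$ cusps of degree one. Filling these in gives an orientable $2$-orbifold with trivial fundamental group. This is either a sphere with at most two cone points or a plane with none \cite[\S2]{Scott}.

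In the first case the cover has $j<q$ sheets, so all preimages of the two cone points are cone points. Each cone point thus has a single preimage, so $j$ divides $p$ and $q$, and $j=1$. Then $UZ=G$, so $U$ contains $[G,G]$ as well as a meridian. Hence $U=G$, contradicting \cite{RZ}.

So $\widetilde{\mathcal O}$ is a plane with $j$ punctures. Its remaining end is not a cusp. Otherwise the cover would have finite degree $d$ divisible by $pq$, and $1-j=d(\frac1p+\frac1q-1)$ would give $j\ge(p-1)(q-1)\ge q$. The group $\bar U$ has a basis of loops around the $j$ cusps, and these lift to meridians $m_1,\ldots,m_j\in U$. Meridians with the same image in $G/Z$ are equal, so each given generator of $U$ is conjugate to some $m_i$ by an element of $\langle m_1,\ldots,m_j\rangle$. It follows that $U=\langle m_1,\ldots,m_j\rangle$, that $j=w(U)$ and that $U\cap Z=1$.

Suppose now that $U\cap gP g^{-1}\neq1$. This intersection injects into $\bar U$, so it determines a cusp, which is one of the $j$ above. Hence $gmg^{-1}=um_iu^{-1}$ for some $i$ and some $u\in U$. Since $U\cap Z=1$, the intersection equals $\langle gmg^{-1}\rangle$. Finally $um_1u^{-1},\ldots,um_ju^{-1}$ generate $U$, so $U$ is tame.
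\end{proof}

\end{document}
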